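\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{hyperref}

\newcommand{\qhat}{\ensuremath{\hat{q}}}
\newcommand{\RAA}{\ensuremath{R_{\mathrm{AA}}}}
\newcommand{\pT}{\ensuremath{p_{\mathrm{T}}}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Parametrization-independent constraints for Bayesian inference of jet quenching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Bayesian extractions of the jet transport coefficient $\qhat(T)$ depend on its parametrization and on the bulk evolution.
Exact constraints on both dependences are derived in the soft-gluon quenching-weight formalism.
To all orders in opacity, and for any isotropic collision kernel and time profile, the hadron \RAA{} is shown to be a Laplace transform in $\qhat(T)$ with positive weight.
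Each measurement therefore bounds a weighted average of \qhat{} from below, for every parametrization and prior.
The error of linearizing \RAA{} in $\ln\qhat(T)$ is also bounded universally, which gives a test of whether a change of parametrization can remove tension between observables.
Finally, a sum rule on the light cone yields a sharp lower bound on the maximum of $\qhat/s$ in terms of \RAA{} and the final entropy, valid for any transverse flow.
}
\maketitle

\section{Introduction to parametrization-independent inference}
\label{sec:intro}

The suppression of high-\pT{} hadrons and jets at RHIC and the LHC is the main source of information on the jet transport coefficient \qhat{} of the quark--gluon plasma.
A calibration converts the data $\vec{x}$ into a distribution of functions $\qhat(T)$,
\begin{equation}
P(\qhat\,|\,\vec{x}) \propto e^{-\chi^2[\qhat]/2}\,P(\qhat),
\qquad
\chi^2[\qhat]=(\vec{x}-\vec{R}[\qhat])^{\mathsf T}\,\Sigma^{-1}\,(\vec{x}-\vec{R}[\qhat]),
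\label{eq:bayes}
\end{equation}
where $\vec{R}$ contains the model predictions, $\Sigma$ is the covariance matrix, and the prior $P(\qhat)$ includes the parametrization.

The review by Ehlers~\cite{Ehlers} draws three lessons from such calibrations.
First, the parametrization matters: the information field analysis~\cite{Xie} finds a rise of $\qhat/T^3$ at low $T$ that a more rigid form~\cite{JS21} does not.
Second, hard observables are sensitive to soft-sector parameters.
Third, hadron-only and jet-only calibrations are in some tension~\cite{JS24}.
More recent analyses have tested whether posteriors transfer between data subsets~\cite{Kim}, and have varied the medium together with the jet--medium coupling~\cite{Du}.
All of these findings are numerical, and each is conditional on a prior and on a family of bulk evolutions.

This paper addresses the same three issues with inequalities that hold for all parametrizations at once.
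They are exact within the standard quenching-weight formalism~\cite{BDMS,SW}, and no new fit is performed.
The model has three components.

1) \emph{The medium.}
A parton is produced at time zero and moves at midrapidity along a lightlike direction $\xi^\mu=(1,\mathbf{e})$.
A radiated gluon receives independent, azimuthally symmetric kicks $\mathbf{q}$ at the rate $\gamma(\tau,\dd^2q)$.
The dipole potential is
\begin{equation}
v(\tau,r)=\int\gamma(\tau,\dd^2q)\,(1-\cos\mathbf{q}\cdot\mathbf{r})=h(\tau)\,\sigma(T(\tau),r),
\qquad
h(\tau)=(u\cdot\xi)\,\qhat(T(\tau)).
\label{eq:v}
\end{equation}
Here $u^\mu$ is the flow velocity, $u\cdot\xi$ is the usual flow factor~\cite{BMS}, and $h=\int\gamma\,\mathbf{q}^2$.
Thus \qhat{} is the full second moment of the gluon collision kernel.
It follows that $0\le\sigma\le r^2/4$ and that $\sigma/r^2\to1/4$ as $r\to0$.
The shape $\sigma$ is otherwise that of an arbitrary kernel, and it is held fixed when $\qhat(T)$ is varied.
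On each path, $h$ and the total kick rate are bounded, and they vanish after some time $L$.

2) \emph{The radiation.}
A parton of species $a$ and color charge $C_a$ radiates, at fixed coupling $\as$, with the soft-gluon BDMPS-Z spectrum~\cite{BDMPS,Zakharov}
\begin{equation}
\omega\frac{\dd I}{\dd\omega}=\frac{2\as C_a}{\omega^2}\,\re\int_0^\infty\!\dd t\int_t^\infty\!\dd t'\,
\partial_{\mathbf{x}}\cdot\partial_{\mathbf{y}}\big[K_m-K^0_m\big](\mathbf{x},t';\mathbf{y},t)\Big|_{\mathbf{x}=\mathbf{y}=0},
\label{eq:spectrum}
\end{equation}
at $m=-i\omega+0^+$.
The function $K_m$ is the two-dimensional propagator of $\partial_{t'}K=\nabla^2K/(2m)-vK$, and $K_m^0$ is its value for $v=0$.
Emissions are independent, so the distribution of the lost energy has the Laplace transform $e^{-\Gamma(\nu)}$, with
\begin{equation}
\Gamma(\nu)=\int_0^\infty\dd\omega\,\frac{\dd I}{\dd\omega}\,(1-e^{-\nu\omega}).
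\label{eq:Gamma}
\end{equation}

3) \emph{The observable.}
Parton spectra have the form $f_a(p)=\int e^{-\nu p}\mu_a(\dd\nu)$ with $\mu_a\ge0$.
This includes all positive sums of power laws $(p+p_0)^{-n}$.
Energy loss multiplies the integrand by $e^{-\Gamma(\nu)}$, and the parton then fragments in vacuum according to $D_a(z)$.
The hadron yield divided by its unquenched value is
\begin{equation}
R[\qhat]=\big\langle e^{-\Gamma(\nu)}\big\rangle ,
\label{eq:R}
\end{equation}
which equals \RAA{} up to the factor from nuclear parton distributions.
The average runs over events and paths, and independently over $(a,z,\nu)$ with weight proportional to $z^{-1}\dd z\,D_a(z)\,e^{-\nu\pT/z}\mu_a(\dd\nu)$.
These weights do not depend on \qhat.
They give $\langle C_a\nu\rangle=\langle C_azn\rangle/\pT$, where $n=-\dd\ln f_a/\dd\ln p$ is the local spectral index.

\section{Positivity of the quenching factor}
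\label{sec:positivity}

The integrand of Eq.~(\ref{eq:spectrum}) oscillates, and the spectrum has no definite convexity in \qhat.
In the harmonic approximation, for example, it grows as $\sqrt{\qhat}$ at small $\omega$ and as $\qhat^2$ at large $\omega$.
The central result is that the integral over $\omega$ can be written with positive weights only.

\begin{thm}
\label{thm:laplace}
Let $B_\tau$ be a four-dimensional Brownian motion with variance $1/m$ per component and unit time, conditioned on $B_t=B_{t'}=0$. Then
\begin{equation}
\Gamma(\nu)=\frac{2\as C_a}{\pi}\int_0^\infty\!\frac{\dd m}{m}(1-\cos\nu m)
\int_0^\infty\!\dd t\int_t^\infty\!\frac{\dd t'}{(t'-t)^2}\,
\Ex\Big[1-e^{-\int_t^{t'}v(\tau,|B_\tau|)\,\dd\tau}\Big].
\label{eq:bridge}
\end{equation}
There is a random nonnegative measure $\Lambda$ on the temperature axis, whose distribution does not depend on \qhat, such that
\begin{equation}
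R[\qhat]=\Ex\exp\Big(-\int\qhat(T)\,\Lambda(\dd T)\Big).
\label{eq:laplace}
\end{equation}
Moreover, with $\omega_{\mathrm c}=\int_0^\infty\tau\,h(\tau)\,\dd\tau$,
\begin{equation}
0\le\Gamma(\nu)/\nu\le\tfrac12\as C_a\,\omega_{\mathrm c},
\label{eq:mean}
\end{equation}
and the upper bound is reached as $\nu\to0$.
\end{thm}

The closest earlier construction known to me is that of Rodr\'iguez Calvo~\cite{Calvo}, who writes the resummed spectrum for a Yukawa potential as an average over a Poisson gas of Gaussian scatterers.
That formula evaluates the spectrum at a given gluon energy.
Theorem~\ref{thm:laplace} concerns the observable after integration over energy, which is the step that produces positivity.
The proof starts from an average over random trajectories, an idea familiar from QED~\cite{Migdal,BD}.

\medskip\noindent\emph{Proof. Step 1: analyticity.}
Let $\Delta=t'-t$, and let $\mathbf{k}(\tau)$ be the sum of the kicks between $t$ and $\tau$.
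In momentum space, $-v$ generates these kicks. For $\re m>0$ this gives
\[
\partial_{\mathbf{x}}\cdot\partial_{\mathbf{y}}K_m\big|_0
=\int\frac{\dd^2p}{(2\pi)^2}\,\Ex\Big[\mathbf{p}\cdot(\mathbf{p}+\mathbf{k}(t'))\,
e^{-\int_t^{t'}(\mathbf{p}+\mathbf{k}(\tau))^2\dd\tau/(2m)}\Big].
\]
Let $\bar{\mathbf{k}}$ be the time average of $\mathbf{k}$ on $[t,t']$.
Set $\mathbf{a}=-\bar{\mathbf{k}}$, $\mathbf{b}=\mathbf{k}(t')-\bar{\mathbf{k}}$ and $V=\int_t^{t'}(\mathbf{k}-\bar{\mathbf{k}})^2\dd\tau$.
The Gaussian integral over $\mathbf{p}+\bar{\mathbf{k}}$ yields
\begin{equation}
\partial_{\mathbf{x}}\cdot\partial_{\mathbf{y}}K_m\big|_0=\frac{m^2}{\pi\Delta^2}\,G_m,
\qquad
G_m=\Ex\Big[\Big(1+\frac{\Delta\,\mathbf{a}\cdot\mathbf{b}}{2m}\Big)e^{-V/(2m)}\Big].
\label{eq:G}
\end{equation}
In vacuum $G_m=1$, so Eq.~(\ref{eq:spectrum}) becomes
\begin{equation}
\omega\frac{\dd I}{\dd\omega}=\frac{2\as C_a}{\pi}\,\re\Phi(-i\omega),
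\qquad
\Phi(m)=\int_0^L\!\dd t\int_0^\infty\!\frac{\dd\Delta}{\Delta^2}\,(1-G_m).
\label{eq:Phi}
\end{equation}
The kicks are independent and have zero mean. With integrals over $[t,t']$,
\[
\Ex\,\mathbf{a}^2=\!\int\! h\,\frac{(t'-\tau)^2}{\Delta^2}\dd\tau,\quad
\Ex\,\mathbf{b}^2=\!\int\! h\,\frac{(\tau-t)^2}{\Delta^2}\dd\tau,\quad
\Ex V=\!\int\! h\,\frac{(\tau-t)(t'-\tau)}{\Delta}\dd\tau .
\]
For $h_0=\sup h$ and $d=\min(\Delta,L)$, these are at most $h_0d$, $h_0d^3/\Delta^2$ and $h_0d^2$, respectively.
For $\re\zeta\ge0$ one has $|e^{-\zeta}|\le1$ and $|1-e^{-\zeta}|\le|\zeta|$.
The Cauchy--Schwarz inequality then gives
\begin{equation}
|m(1-G_m)|\le\tfrac12\,\Ex\big[V+\Delta|\mathbf{a}||\mathbf{b}|\big]\le h_0d^2,
\qquad
|m\,\Phi(m)|\le2h_0L^2.
\label{eq:dominate}
\end{equation}
Hence $\Phi$ is analytic for $\re m>0$ and continuous up to the imaginary axis for $m\ne0$.

Now let $m\to0$ along a ray with $\re m>0$.
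The expression $m(1-e^{-V/(2m)})-\tfrac12\Delta\,\mathbf{a}\cdot\mathbf{b}\,e^{-V/(2m)}$ tends to zero if $V>0$.
If $V=0$, it vanishes because $\mathbf{a}=0$.
Dominated convergence, with the bound in Eq.~(\ref{eq:dominate}), shows that $m\Phi(m)\to0$.

\smallskip\noindent\emph{Step 2: imaginary gluon energy.}
Integrate $(1-e^{-\nu\omega})\Phi(-i\omega)/\omega$ around a quarter annulus in the first quadrant of $\omega$.
By Eq.~(\ref{eq:dominate}), the integrand is $O(|\omega|^{-2})$ on the outer arc, whose contribution vanishes at large radius.
The inner arc contributes at most $\nu\int|m\Phi(m)|\,\dd(\arg m)$, which vanishes at small radius by Step 1 and dominated convergence.
Taking the real part gives
\begin{equation}
\Gamma(\nu)=\frac{2\as C_a}{\pi}\int_0^\infty\frac{\dd m}{m}\,\re\big(1-e^{-i\nu m}\big)\,\Phi(m),
\label{eq:rotated}
\end{equation}
since $\Phi(m)$ is real for $m>0$.

\smallskip\noindent\emph{Step 3: four dimensions.}
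For $m>0$ and a radial function $H(r)$ in the plane,
\[
\nabla^2(x_jH)=x_j\,(H''+3H'/r).
\]
The bracket is the radial Laplacian in four dimensions, so free propagation of $x_jH$ acts on $H$ as four-dimensional heat flow.
Multiplication by $v$ preserves the form $x_jH$. In addition,
\[
\partial_{y_j}K_m^0\big|_{\mathbf{y}=0}=2\pi x_jH_0(r),\qquad H_0(r)=\Big(\frac{m}{2\pi\Delta}\Big)^2e^{-mr^2/(2\Delta)},
\]
where $H_0$ is the four-dimensional heat kernel.
The Dyson series converges because $v$ is bounded.
Term by term it gives $\partial_{y_j}K_m|_{\mathbf{y}=0}=2\pi x_jH_v(r)$, where $H_v$ is the four-dimensional heat kernel with absorption rate $v$.
Taking the divergence at $\mathbf{x}=0$ and using the Feynman--Kac formula,
\[
G_m=\frac{H_v(0)}{H_0(0)}=\Ex\,e^{-\int_t^{t'}v(\tau,|B_\tau|)\,\dd\tau}.
\]
Together with Eqs.~(\ref{eq:Phi}) and (\ref{eq:rotated}), this proves Eq.~(\ref{eq:bridge}).

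\smallskip\noindent\emph{Step 4: the Laplace form.}
Equation~(\ref{eq:bridge}) reads $\Gamma=\int(1-e^{-U})\,\dd\Pi$.
Here $U=\int_t^{t'}v\,\dd\tau$, and $\Pi$ is a nonnegative measure on $(m,t,t',B)$ that does not involve \qhat.
Campbell's formula~\cite{Kingman} states that a Poisson process of intensity $\Pi$ satisfies $\Ex\,e^{-\sum U}=\exp[-\int(1-e^{-U})\,\dd\Pi]$ for $U\ge0$, where the sum runs over its points.
By Eq.~(\ref{eq:v}), $\sum U=\int\qhat\,\dd\Lambda$ with
\[
\Lambda(\dd T)=\sum_{\rm points}\int_{[t,t']\cap[0,L]}\dd\tau\,(u\cdot\xi)\,\sigma(T(\tau),|B_\tau|)\,\delta(T-T(\tau))\,\dd T .
\]
Drawing the event, the path and $(a,z,\nu)$ as in Eq.~(\ref{eq:R}) proves Eq.~(\ref{eq:laplace}).

\smallskip\noindent\emph{Step 5: the linear bound.}
Use $1-e^{-U}\le U$, $v\le hr^2/4$ and $\Ex|B_\tau|^2=4(\tau-t)(t'-\tau)/(m\Delta)$. Then
\[
m\Phi(m)\le\int\dd\tau\,h(\tau)\int_0^\tau\!\dd t\int_\tau^\infty\!\dd t'\,\frac{(\tau-t)(t'-\tau)}{(t'-t)^3}=\frac{\omega_{\mathrm c}}{2}.
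\]
Since $\int_0^\infty(1-\cos\nu m)\,m^{-2}\dd m=\pi\nu/2$, Eq.~(\ref{eq:mean}) follows.
The same estimate bounds $\int U\,\dd\Pi$, so $\int\qhat\,\dd\Lambda$ is almost surely finite.
Finally, $B$ scales as $m^{-1/2}$ and $\sigma/r^2\to1/4$, so dominated convergence gives $m\Phi(m)\to\omega_{\mathrm c}/2$ as $m\to\infty$.
Rescaling $m\to m/\nu$ in Eq.~(\ref{eq:rotated}) gives the limit $\nu\to0$. \hfill$\square$

\medskip
As a check, the limit $\nu\to0$ for a static medium is the BDMPS mean energy loss, $\as C_a\qhat L^2/4$~\cite{BDMS}.
Equation~(\ref{eq:mean}) shows that the mean loss is exactly linear in the density for every kernel considered here.
This agrees with the dominance of the first order in opacity found numerically in Ref.~\cite{GLV}.

\section{Constraints from hadron measurements}
\label{sec:hadron}

Consider one measured bin and any reference function $\qhat_0(T)>0$, such as a best fit, with $R_0=R[\qhat_0]<1$.
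The temperature sensitivity of observables was studied numerically in Ref.~\cite{Xie}.
Here it is defined as $W=-\delta R/\delta\ln\qhat(T)$ at $\qhat_0$. By Eq.~(\ref{eq:laplace}),
\begin{equation}
W(\dd T)=\Ex\big[e^{-Y_0}\,\qhat_0(T)\,\Lambda(\dd T)\big],
\qquad Y_0=\int\qhat_0\,\dd\Lambda .
\label{eq:W}
\end{equation}
It is nonnegative at every temperature.
Write $W=R_0A\,w$, where $w$ is a probability distribution and $A$ is the logarithmic slope of $1/R$ under an overall rescaling of $\qhat_0$.
Both $A$ and $w$ follow from the gradient of the model at the single point $\qhat_0$.

\begin{thm}
\label{thm:hadron}
For every $\qhat(T)\ge0$, however far from the reference,
\begin{equation}
\int\frac{\qhat}{\qhat_0}\,\dd w\;\ge\;1+\frac1A\ln\frac{R_0}{R[\qhat]} .
\label{eq:tangent}
\end{equation}
If $\qhat=\qhat_0e^{g}$ with $|g(T)|\le\delta$, then also
\begin{equation}
R_0^{\,\exp(\delta)}\le R[\qhat]\le R_0^{\,\exp(-\delta)},
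\label{eq:power}
\end{equation}
\begin{equation}
\Big|R[\qhat]-R_0+\int g\,\dd W\Big|\le\frac{\delta^2}{2e}.
\label{eq:linear}
\end{equation}
For $\delta<\pi/2$, the Taylor expansion of $R$ in $g$ converges, and its error after order $k$ is at most $(2\delta/\pi)^{k+1}/(1-2\delta/\pi)$.
\end{thm}

\noindent\emph{Proof.}
Let $Y=\int\qhat\,\dd\Lambda$, and let $\Ex_0$ be the average reweighted by $e^{-Y_0}/R_0$.
Jensen's inequality gives $R/R_0=\Ex_0\,e^{-(Y-Y_0)}\ge e^{-\Ex_0(Y-Y_0)}$.
By Eq.~(\ref{eq:W}), $\Ex_0(Y-Y_0)=A\int(\qhat/\qhat_0-1)\,\dd w$, which proves Eq.~(\ref{eq:tangent}).

If $|g|\le\delta$, then $e^{-\delta}Y_0\le Y\le e^\delta Y_0$.
Jensen's inequality gives $\Ex\,e^{-cY_0}\ge R_0^c$ for $c\ge1$, and the reverse for $0<c\le1$.
This proves Eq.~(\ref{eq:power}).

Next set $Y_\lambda=\int\qhat_0e^{\lambda g}\dd\Lambda$ and $F(\lambda)=\Ex\,e^{-Y_\lambda}$, so that $F'(0)=-\int g\,\dd W$.
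For real $\lambda$ one has $0\le Y_\lambda''\le\delta^2Y_\lambda$, and $(Y_\lambda')^2\le Y_\lambda Y_\lambda''$ by the Cauchy--Schwarz inequality. Therefore
\[
-\delta^2Y_\lambda e^{-Y_\lambda}\le\big[(Y_\lambda')^2-Y_\lambda''\big]e^{-Y_\lambda}\le\delta^2Y_\lambda(Y_\lambda-1)_+\,e^{-Y_\lambda},
\]
where $(y)_+=\max(y,0)$.
The left side is at least $-\delta^2/e$.
The right side is largest at $Y_\lambda=(3+\sqrt5)/2$, where it is below $0.31\,\delta^2<\delta^2/e$.
Hence $|F''|\le\delta^2/e$, and Taylor's theorem gives Eq.~(\ref{eq:linear}).

For complex $|\lambda|<\pi/(2\delta)$ one has $\re Y_\lambda\ge0$, so $F$ is analytic with $|F|\le1$.
By Cauchy's estimate its $j$th Taylor coefficient has modulus at most $(2\delta/\pi)^j$.
Summing over $j>k$ completes the proof. \hfill$\square$

\medskip
Equation~(\ref{eq:tangent}) identifies a quantity on which different calibrations of one model can be compared.
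For any value $r$ and any prior,
\begin{equation}
P\Big(\int\frac{\qhat}{\qhat_0}\,\dd w\ge1+\frac1A\ln\frac{R_0}{r}\;\Big|\;\vec{x}\Big)\;\ge\;P\big(R\le r\,\big|\,\vec{x}\big).
\end{equation}
Every calibration that reproduces the measured suppression thus obeys the same lower limit on this average.
Likewise, an experimental upper limit $R\le r$ becomes a lower limit on the average, at the same confidence level and with no prior.

Reference~\cite{Ehlers} attributes the low-$T$ rise of $\qhat/T^3$ to compensation for energy loss omitted below $T_{\mathrm c}$.
This compensation now has a minimum size.
Let $\qhat_0$ include the hadronic phase, and let $\eta=w(T<T_{\mathrm c})$ be the share of the sensitivity in that phase.
By Eq.~(\ref{eq:tangent}), any \qhat{} that vanishes below $T_{\mathrm c}$ and gives the same $R$ must satisfy
\begin{equation}
\big\langle\qhat/\qhat_0\big\rangle_{T\ge T_{\mathrm c}}\ge\frac{1}{1-\eta},
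\end{equation}
where the average uses $w$ normalized on $T\ge T_{\mathrm c}$.
Surface bias and multiple-scattering interference cannot reduce this excess.
The inequality does not determine where above $T_{\mathrm c}$ the excess appears.

The remaining bounds control emulation in $\ln(\qhat/T^3)$, the variable of the information field prior.
They require no smoothness of $g$ and do not depend on the number of parameters.
For example, the linear emulator is accurate to $0.017$ in $R$ for all deformations with $|g|\le0.3$.

\section{Soft-hard constraints}
\label{sec:soft}

The weight $w$ depends on the bulk evolution, but a weaker bound can be made independent of it.
For longitudinal expansion alone, the mean energy loss is known to scale with the multiplicity per unit area times the path length~\cite{GVW}, and this scaling has been compared with data~\cite{AF}.
The effect of transverse flow has been estimated for specific flow fields~\cite{BMS,RR}.
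The following result applies to all flow fields.

Assume that the medium is boost invariant and that quenching acts during $\tau_0\le\tau\le L$.
In this interval, let the entropy current $J^\mu=\tau s u^\mu$, with $\mu=\tau,x,y$, obey the second law $\partial_\mu J^\mu\ge0$.
Let $S$ be the final entropy per unit rapidity, so that $\int J^\tau\dd^2x\le S$.
The azimuth of the parton is uniform and independent of its production point.

Let $\mathcal{C}(\tau)$ be the largest probability for the production point to lie in any one disk of radius $\tau$.
Define the source size $\ell$ by
\[
\frac2\ell=\int_0^\infty\frac{\mathcal{C}(\tau)}{\tau^2}\,\dd\tau .
\]
If the normalized production density is at most $\rho_{\max}$, then $\mathcal{C}\le\min(1,\pi\rho_{\max}\tau^2)$ and $\ell\ge(\pi\rho_{\max})^{-1/2}$.
For a uniform disk, $\ell$ is the radius.

\begin{thm}
\label{thm:entropy}
For any $\qhat(T)$, kernel shape, initial entropy profile and transverse flow,
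\begin{equation}
\sup_T\frac{\qhat(T)}{s(T)}\;\ge\;\frac{2\pi\,\pT\,\ln(1/R)}{\as\,\langle C_azn\rangle\,\langle S/\ell\rangle},
\label{eq:entropy}
\end{equation}
where events are weighted by their number of hard scatterings.
Under these hypotheses the constant $2\pi$ cannot be increased.
\end{thm}

\noindent\emph{Proof.}
Fix an event and a production point $\mathbf{x}_0$.
The paths from this point, at all azimuths $\phi$, form a light cone.
The entropy inside the cone at time $\tau$ is $M(\tau)=\int_{|\mathbf{x}-\mathbf{x}_0|<\tau}J^\tau\dd^2x$.
The divergence theorem and the second law give
\begin{equation}
M'(\tau)\ge\tau\int\dd\phi\,(J^\tau-\mathbf{e}\cdot\mathbf{J})=\tau^2\!\int\dd\phi\;s\,(u\cdot\xi)\equiv N'(\tau),
\label{eq:flux}
\end{equation}
with the fields evaluated at $\mathbf{x}_0+\tau\mathbf{e}$.
The flow factor of Eq.~(\ref{eq:v}) is therefore the same factor that appears in the entropy flux through the cone.

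Set $N=0$ for $\tau\le\tau_0$, and hold $N$ constant after $L$.
Then $N\le M$ on $[\tau_0,L]$.
Averaging $M$ over $\mathbf{x}_0$ gives $\int\dd^2x\,J^\tau(\mathbf{x})\,\mathrm{Prob}(|\mathbf{x}_0-\mathbf{x}|<\tau)\le S\mathcal{C}(\tau)$.
Since $\mathcal{C}$ is nondecreasing, the average of $N$ is at most $S\mathcal{C}(\tau)$ at all times.
With $\kappa=\sup\qhat/s$, an integration by parts gives, in each event,
\begin{equation}
\langle\omega_{\mathrm c}\rangle\le\frac{\kappa}{2\pi}\Big\langle\int\frac{N'(\tau)}{\tau}\dd\tau\Big\rangle
=\frac{\kappa}{2\pi}\int_0^\infty\frac{\langle N(\tau)\rangle}{\tau^2}\dd\tau\le\frac{\kappa S}{\pi\ell}.
\label{eq:omegac}
\end{equation}
Jensen's inequality applied to Eq.~(\ref{eq:R}), followed by Eq.~(\ref{eq:mean}), gives
\begin{equation}
\ln(1/R)\le\langle\Gamma\rangle\le\tfrac12\as\langle C_a\nu\rangle\langle\omega_{\mathrm c}\rangle .
\label{eq:jensen}
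\end{equation}
These two inequalities imply Eq.~(\ref{eq:entropy}).

For sharpness, take $\qhat=\kappa s$ and uniform production on a disk of radius $\ell<L$.
Place the entropy, conserved and without transverse motion, in a small disk at the center.
As its radius and $\tau_0$ tend to zero, $\langle\omega_{\mathrm c}\rangle\to(\kappa S/2\pi)\langle|\mathbf{x}_0|^{-1}\rangle=\kappa S/(\pi\ell)$.
For each such medium and a power-law spectrum, $\nu$ scales as $1/\pT$.
The limit $\nu\to0$ of Eq.~(\ref{eq:mean}) and dominated convergence then show that the ratio of the two ends of Eq.~(\ref{eq:jensen}) tends to one as $\pT\to\infty$. \hfill$\square$

\medskip
If entropy is conserved, $\dd N$ is the entropy of the fluid cells that enter the cone in the time $\dd\tau$.
Each cell enters at most once, at a time $\tau_\times$ and temperature $T_\times$.
Keeping $\qhat/s$ inside the integral gives the exact sum rule
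\begin{equation}
\langle\omega_{\mathrm c}\rangle=\frac{S}{2\pi}\,\Big\langle\frac{1}{\tau_\times}\,\frac{\qhat(T_\times)}{s(T_\times)}\Big\rangle .
\label{eq:sumrule}
\end{equation}
The average is over production points and over cells weighted by their entropy. Cells that do not enter during $[\tau_0,L]$ count as zero.
At leading order in $1/\pT$, the bulk evolution thus affects $R$ only through $S$ and the distribution of $(\tau_\times,T_\times)$.
The product of $S$ and $\qhat/s$ in Eq.~(\ref{eq:sumrule}) is consistent with the anticorrelation between medium normalization and coupling found in Ref.~\cite{Du}.

The size of the bound can be illustrated for 0--10\% Pb--Pb collisions at $2.76$~TeV, treated as one smooth event.
The estimate $S=11335\pm1188$~\cite{Hanus} motivates $S=1.25\times10^4$.
CMS reports $\RAA\approx0.5$--$0.6$ for $\pT=40$--$100$~GeV in central collisions~\cite{CMS}, so take $R=0.6$ at $80$~GeV.
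A central nuclear thickness of $2.1~\mathrm{fm}^{-2}$ and $T_{\mathrm{AA}}\approx23~\mathrm{mb}^{-1}$~\cite{CMS} give $\rho_{\max}\lesssim0.02~\mathrm{fm}^{-2}$, or $\ell\gtrsim4$~fm.
With the assumed values $\as=0.3$ and $\langle C_azn\rangle=9$, Eq.~(\ref{eq:entropy}) gives $\sup\qhat/s\gtrsim0.15$ for gluons, or about $0.07$ for quarks.
At $s/T^3=15$, this corresponds to a quark $\qhat/T^3\approx1$.
This estimate has no uncertainty analysis.
It lies a factor of a few below fitted values~\cite{JET,JS21}, and uses neither a parametrization nor a hydrodynamic calculation.

\section{Constraints from inclusive hadron and jet measurements}
\label{sec:jets}

Theorem~\ref{thm:hadron} relies only on Eq.~(\ref{eq:laplace}), which survives three extensions of the model.

First, one may add an independent loss whose contribution to $\Gamma$ is linear in \qhat{} with nonnegative weight, such as a collisional drag proportional to $\qhat/T$.
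This adds a term to $\Lambda$.

Second, a gluon of energy $\omega$ may remove only the energy $\epsilon(\omega)=\omega\omega_{\mathrm s}/(\omega+\omega_{\mathrm s})$ from a jet, for a fixed scale $\omega_{\mathrm s}$.
Soft gluons then leave the cone, while hard gluons mostly stay inside.
For $\re\omega\ge0$, the function $\epsilon$ is analytic with $\re\epsilon\ge0$ and $|\epsilon|\le|\omega|$.
Step 2 therefore applies, and $1-\cos\nu m$ is replaced by $1-\re e^{-\nu\epsilon(im)}$.
This weight is also nonnegative, bounded, and $O(m^2)$ at small $m$.

Third, a jet may contain several independently quenched partons, as in Ref.~\cite{MT}, provided that their distribution is held fixed when \qhat{} varies.
Their measures $\Lambda$ then add.

For hadron and jet observables in this class, one can test whether a tension is caused by the parametrization.
Let $W_i$ be the sensitivity of measurement $i$, and let $\|\cdot\|$ denote the integral of the absolute value of a signed measure.
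For every vector $\vec{c}\neq0$ and every function with $|\ln(\qhat/\qhat_0)|\le\delta$,
\begin{equation}
\chi^2[\qhat]\ge\frac{1}{\vec{c}^{\,\mathsf T}\Sigma\,\vec{c}}
\Big(\big|\vec{c}\cdot(\vec{x}-\vec{R}_0)\big|-\delta\,\Big\|\sum_ic_iW_i\Big\|-\frac{\delta^2}{2e}\sum_i|c_i|\Big)_+^2 .
\label{eq:tension}
\end{equation}
Indeed, the Cauchy--Schwarz inequality gives $\chi^2\ge[\vec{c}\cdot(\vec{x}-\vec{R})]^2/(\vec{c}^{\,\mathsf T}\Sigma\,\vec{c})$, and Eq.~(\ref{eq:linear}) bounds $|\vec{c}\cdot(\vec{R}-\vec{R}_0)|$ by the two subtracted terms.

One vector $\vec{c}$ with a large right-hand side excludes every parametrization within the band, without a refit.
For one hadron bin and one jet bin, the choice $\vec{c}=(1/\|W_{\mathrm h}\|,-1/\|W_{\mathrm j}\|)$ makes the term linear in $\delta$ equal to $\delta\|w_{\mathrm h}-w_{\mathrm j}\|$.
Up to the bounded remainder, a more flexible $\qhat(T)$ can thus relieve the tension only to the extent that the two observables sample different temperatures.

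Equation~(\ref{eq:power}) also quantifies the need for theory uncertainties stressed in Ref.~\cite{Ehlers}.
If a fit absorbs a model error by moving a prediction from $R_0$ to $R$, then
\begin{equation}
\sup_T\big|\ln(\qhat/\qhat_0)\big|\ge\Big|\ln\frac{\ln R}{\ln R_0}\Big| .
\end{equation}
Absorbing a 10\% error in a precise low-\pT{} point at $R_0=0.2$ therefore biases \qhat{} by a factor of at least $1.06$ at some temperature, for any parametrization.

\section{Outlook}

In the quenching-weight formalism, \RAA{} is a Laplace functional of $\qhat(T)$ to all orders in opacity.
This property turns three lessons from numerical calibrations into inequalities.
The freedom in the parametrization is limited by Eq.~(\ref{eq:tangent}), the freedom in the bulk evolution by Eq.~(\ref{eq:entropy}), and the freedom to reconcile observables by Eq.~(\ref{eq:tension}).

The proofs assume soft and independent emissions, a fixed coupling at the emission vertex, and no cut on the gluon transverse momentum.
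Theorem~\ref{thm:entropy} further assumes that the loss is purely radiative.
The results are not established for multistage generators such as \texttt{MATTER}+\texttt{LBT}, or for jets whose resolved substructure changes with \qhat.
In particular, they do not settle the origin of the tension reported in Ref.~\cite{JS24}.

Two applications are within reach of existing tools.
Calibrations can report the sensitivities $W_i$ alongside their posteriors, so that Eqs.~(\ref{eq:tangent}) and (\ref{eq:tension}) can be evaluated by others.
Multistage generators can also be tested against Theorem~\ref{thm:hadron} by varying $\qhat(T)$ alone.
A significant violation would identify observables that are sensitive to physics beyond the formalism used here, and which are therefore useful for discriminating between models.

\end{document}
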